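\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title[The critical quasi-linear H\'enon equation]{Non-radial solutions for the critical quasi-linear H\'enon equation away from the bifurcation values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-energy positive solutions of $-\Delta_pu=|x|^\al u^{p_\al^*-1}$ in $\R^N$, where $N\ge3$, $1<p<N$, $\al>0$ and $p^*_\al=\frac{p(N+\al)}{N-p}$. Dai, Duan, Gui and Li found non-radial solutions bifurcating at a discrete sequence $\al(2)<\al(3)<\cdots$. We prove that, if $p$ is close enough to $N$, non-radial solutions exist for \emph{every} $\al>0$. For all $1<p<N$, the number of inequivalent solutions tends to infinity as $\al\to0$, and if $N>2p$ it is infinite for each small $\al>0$. For all $2\le p<N$, non-radial solutions exist for every $\al>\al(2)$.
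\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the critical quasi-linear H\'enon equation
\begin{equation}\label{eq}
-\Delta_pu=|x|^\al u^{q-1},\quad u>0\quad\text{in }\R^N,\qquad q=p_\al^*=\frac{p(N+\al)}{N-p},
\end{equation}
where $N\ge3$, $1<p<N$ and $\al>0$. We write
\[
a=\frac{N-p}{p},\qquad b=\frac{N-p}{p-1}.
\]
By a \emph{solution} we mean a weak solution $u\in D^{1,p}(\R^N)\cap C^1(\R^N)$ with $u\sim|x|^{-b}$ and $|\nabla u|\sim|x|^{-b-1}$ at infinity. The equation is invariant under $O(N)$ and under the dilations $u\mapsto s^au(s\,\cdot)$. Solutions related by these maps are called \emph{equivalent}.

For $\al=0$, every solution is a translate and dilate of a multiple of $(1+|x|^{p/(p-1)})^{-a}$ \cite{DMMS,V,Sc}. For $\al>0$, the exponent $q$ is larger than $p^*=\frac{Np}{N-p}$ and radial symmetry can fail. When $p=2$, Gladiali, Grossi and Neves \cite{GGN} found non-radial solutions bifurcating from the radial one at the even integers $\al$. Dai, Duan, Gui and Li \cite{DDGL} extended this to $1<p<N$; see \cite{DDGL2} for the Liouville analogue $p=N$. Their main theorem gives continua bifurcating at the positive roots $\al(k)$ of
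\begin{equation}\label{ak}
(p-1)\al^2+p(N+p-2)\al=p^2(k-1)(k+N-1),\qquad k\ge2 .
\end{equation}
It does not say whether these continua contain any other value of $\al$.

More is now known for $p=2$. Jiang and Xiong \cite{JX} obtained non-radial solutions in punctured neighborhoods of $\al(k)$ for even $k>\frac{N-2}2$. Le \cite{Le} removed the lower bound on $k$ and proved existence for every $\al>\al(2)=2$. He also announced a companion study of concentrating solutions near $\al=0$ and near some other values. The whole interval $(0,2)$, and $\al=2$ in odd dimension, are left open in \cite{Le}.

The natural question is whether non-radial solutions exist for all $\al>0$. Our main result answers it for an interval of exponents $p$ in each dimension.

\begin{thm}\label{th1}
For every $N\ge3$ there is $p_N\in[2,N)$ such that, if $p_N<p<N$, then \eqref{eq} has a non-radial solution for every $\al>0$.
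\end{thm}

The next two theorems concern general $p$. Given a solution, let $f=|x|^\al u^{q-1}$. Its \emph{number of peaks} is the number of components of $\{f>\frac14\max f\}$ that meet $\{f\ge\frac12\max f\}$. Equivalent solutions have the same number of peaks.

\begin{thm}\label{th2}
Let $N\ge3$ and $1<p<N$.
\begin{itemize}
\item[(i)] For every $k\ge2$ there is $\al_k>0$ such that \eqref{eq} has a non-radial solution with $k$ peaks whenever $0<\al<\al_k$.
\item[(ii)] If $N>2p$, then $\al_k$ can be taken independent of $k$. Hence \eqref{eq} has infinitely many inequivalent non-radial solutions for every sufficiently small $\al>0$.
\end{itemize}
\end{thm}

\begin{thm}\label{th3}
Let $N\ge3$, $1<p<N$, $\al>\al(2)$ and $M=\frac{p(N+\al)}{p+\al}$. For each integer $d$ with $2\le d<M$, \eqref{eq} has a non-radial solution invariant under $O(N-d+1)\times O(d-1)$. These solutions are pairwise inequivalent. In particular, a non-radial solution exists for every $\al>\al(2)$ if $p\ge2$, and for $\al(2)<\al<\frac{p(N-2)}{2-p}$ if $p<2$.
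\end{thm}

\begin{rem}
To our knowledge, existence for all $\al>0$ was not known for any $p$. Theorem \ref{th2} shows that $\al(2)$ is not a threshold for radial symmetry. Its part (ii) includes the classical case $p=2$, $N\ge5$. For $p=2$, the case $d=2$ of Theorem \ref{th3} is due to Le \cite{Le}, and Theorem \ref{th2} may overlap with his companion study. We know that study only through its description in \cite{Le}, and we claim no priority over it.
\end{rem}

\begin{rem}
We do not settle the question for all $p$, and $p_N$ is not explicit. For $p\le p_N$, our results leave open the values $\al\le\al(2)$ that are not small. For $p<2$, they also leave open $\al\ge\frac{p(N-2)}{2-p}$. The dimension $N=2$ is not treated.
\end{rem}

Let us describe the main difficulties and the origin of the ideas. For $\al>\al(2)$ we minimize in a cone of functions that are monotone in an angle. Such cones appear in \cite{BCNW,CM}. They were applied to the semilinear H\'enon equation by Le \cite{Le} and by Gladiali and Grossi \cite{GG}. The reflection argument in Lemma \ref{EL} is that of \cite{GG}, where the groups $O(m)\times O(n)$ are also suggested. Since there is no Kelvin transform and no linear resolvent, we replace the axial monotonicity of \cite{Le} by a splitting argument, and his Hilbert space identity by duality.

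Below $\al(2)$ we place $k$ peaks on a circle, as in \cite{WY,LWX}, and balance their interaction against the supercritical exponent, as in \cite{dPFM}. The usual Lyapunov--Schmidt reduction is not available, because the linearized $p$-Laplacian is degenerate or singular. (See \cite{WZ} for a variational approach to multi-peak solutions of a $p$-Laplace Neumann problem.) We use instead a fixed point problem for the right-hand side of the equation. It contains a truncation in the spirit of \cite{dPF}, and two multipliers that are removed by Pohozaev identities, as in \cite{PWY}. Its degree is computed by deforming $p$ to $2$, an idea from \cite{dPEM}. The key to Theorem \ref{th1} is that $b\to0$ as $p\to N$. Very distant peaks then still interact strongly, and $k$ of them can balance any $\al<N(k^{1/(N-1)}-1)$ at leading order.

Section 2 contains the proof of Theorem \ref{th3}. The approximate problem is introduced in Section 3, and its solutions are estimated in Section 4. Theorems \ref{th1} and \ref{th2} are proved in Section 5.

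\medskip
\noindent{\bfseries Notations.} We put $p'=\frac p{p-1}$, $N'=\frac N{N-1}$ and $\omega=|\mathbb S^{N-1}|$, and $B_r$ is the ball of radius $r$ about $0$. The letters $c,C$ denote positive constants, and $A\sim B$ means $cB\le A\le CB$. We freely use the weak comparison principle and the interior $C^{1,\vartheta}$ estimate for $\Delta_p$ with bounded right-hand side. The constants in this estimate are uniform for $p$ in compact subsets of $(1,\infty)$ \cite{Li}. We also use the following theorem of Kichenassamy and V\'eron \cite{KV}.

\smallskip
\noindent(KV) \emph{Let $\Gamma=|x|^{-b}$ if $p<N$ and $\Gamma=\log|x|$ if $p=N$. A $p$-harmonic function $z$ in $\R^N\setminus\{0\}$ with $|z|\le C(1+|\Gamma|)$ has the form $c_1\Gamma+c_2$.}

\section{Minimization in a cone and instability of radial solutions}

\begin{lem}\label{reg}
Let $0\le u\in D^{1,p}(\R^N)$, $u\not\equiv0$, satisfy $-\Delta_pu=|x|^\al u^{q-1}$ weakly. If $|x|^au$ is bounded, then $u$ is a solution of \eqref{eq}.
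\end{lem}

\begin{proof}
The right-hand side equals $(|x|^au)^{\al/a}u^{p^*-1}$, so it lies between $0$ and $Cu^{p^*-1}$. For such equations, \cite[Theorem 1.1]{V} gives $u\sim(1+|x|)^{-b}$. Hence $u\in C^1$. As $R\to\infty$, the functions $R^bu(R\,\cdot)$ subconverge in $C^1_{loc}(\R^N\setminus\{0\})$ to $p$-harmonic functions comparable to $|x|^{-b}$. By (KV) these are positive multiples of $|x|^{-b}$, and the gradient estimate follows.
\end{proof}

Fix $2\le d<M$ and let $l=N-d+1$. Since $q=\frac{Mp}{M-p}$, the exponent $q$ is subcritical in dimension $d$. Write $x=(x',x'')\in\R^l\times\R^{d-1}$ and $|x'|=|x|\cos\theta$, with $\theta\in[0,\frac\pi2]$. Let $\cK$ be the closed convex cone of nonnegative $O(l)\times O(d-1)$-invariant functions in $D^{1,p}(\R^N)$ that are nonincreasing in $\theta$. Put
\[
\Psi(u)=\int|x|^\al u^q,\qquad S=\inf\{\|\nabla u\|_p^p:\ u\in\cK,\ \Psi(u)=1\}.
\]

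\begin{lem}
$\Psi$ is finite on $\cK$, and $S$ is positive and attained.
\end{lem}

\begin{proof}
Let $A_j=\{2^j<|x|<2^{j+1}\}$. For $u\in\cK$, monotonicity gives $\int_{A_0}u^s\le C\int_{A_0\cap\{\theta<\pi/4\}}u^s$. On the last set, $u$ is a function of the $d$ variables $(|x'|,x'')$, and $|x'|\sim1$. So the Sobolev inequality in dimension $d$ bounds $\|u\|_{L^s(A_0)}$ by $C\|u\|_{W^{1,p}(A_0)}$ for some $s>q$. In particular, bounded sequences in $\cK$ are precompact in $L^q_{loc}(\R^N\setminus\{0\})$.

By scaling, $\Psi_j=\int_{A_j}|x|^\al u^q$ satisfies $\Psi_j^{p/q}\le C\int_{A_j}(|\nabla u|^p+|x|^{-p}u^p)$. Hardy's inequality now gives
\[
\Psi(u)\le C\|\nabla u\|_p^p\,\sup_j\Psi_j^{1-p/q}\le C\|\nabla u\|_p^q .
\]
Thus $S>0$. Moreover, after dilations, a minimizing sequence $u_n$ converges weakly to some $u\in\cK$ with $t=\Psi(u)\in(0,1]$.

Let $\zeta_R$ be a radial cut-off, equal to $1$ for $R^{-1}\le|x|\le R$ and supported in $(2R)^{-1}\le|x|\le2R$, with $|\nabla\zeta_R|\le C/|x|$. Then $(1-\zeta_R)u_n\in\cK$ and $\liminf_n\Psi((1-\zeta_R)u_n)\ge1-t$. Also $\lim_n\|u_n\nabla\zeta_R\|_p=\|u\nabla\zeta_R\|_p$, which tends to $0$ as $R\to\infty$. Split $\int|\nabla u_n|^p$ into the parts inside and outside $\{R^{-1}<|x|<R\}$, and let $n\to\infty$ and then $R\to\infty$. We obtain
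\[
S\ge\|\nabla u\|_p^p+S(1-t)^{p/q}\ge S\big(t^{p/q}+(1-t)^{p/q}\big).
\]
Hence $t=1$ and $u$ is a minimizer.
\end{proof}

\begin{lem}\label{EL}
A multiple of any minimizer $u$ is a solution of \eqref{eq}.
\end{lem}

\begin{proof}
Let $f=|x|^\al u^{q-1}$ and $f_j=\min\{f,j\}\mathbf 1_{B_j}$. Let $w_j\in D^{1,p}$ solve $-\Delta_pw_j=f_j$. It is nonnegative, $C^1$ and $O(l)\times O(d-1)$-invariant. We claim that $w_j\in\cK$.

Let $\phi$ be the polar angle in the $(x_1,x_N)$-plane. For $\phi_0\in(0,\frac\pi2)$, let $P$ be the reflection $\phi\mapsto2\phi_0-\phi$, and let $Q=\{\phi_0<\phi<\phi_0+\frac\pi2\}$. In $Q$ we have $\cos^2(2\phi_0-\phi)\ge\cos^2\phi$, so $f_j\circ P\ge f_j$. On $\partial Q$ we have $w_j\circ P=w_j$, because $w_j$ is $\pi$-periodic in $\phi$. By comparison, $w_j\circ P\ge w_j$ in $Q$. As $\phi_0$ is arbitrary, $w_j$ is nonincreasing in $\theta$, as claimed.

H\"older's inequality gives $\|\nabla w_j\|_p^p=\int f_jw_j\le\Psi(w_j)^{1/q}\le S^{-1/p}\|\nabla w_j\|_p$. So for every $\varphi\in D^{1,p}$,
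\[
\int f_j|\varphi|\le\|\nabla w_j\|_p^{p-1}\|\nabla\varphi\|_p\le S^{-1/p}\|\nabla\varphi\|_p .
\]
Letting $j\to\infty$, we get $\int f\varphi\le S^{-1/p}\|\nabla\varphi\|_p$ for all $\varphi$, with equality at $\varphi=u$. Differentiating at $u$ yields $-\Delta_pu=Sf$.

On $\{\frac12<|x|<2,\ \theta<\frac\pi3\}$ this is an equation in $d$ variables with a weight comparable to $1$. Its potential $S|x|^\al u^{q-p}$ lies in $L^{M/p}$, and $M>d$. Serrin's local estimate \cite{Se}, or Morrey's embedding if $p>d$, bounds $u$ on $\{|x|=1,\ \theta\le\frac\pi4\}$. By monotonicity the bound holds on the whole unit sphere. It is uniform over all dilates of $u$, so $|x|^au$ is bounded and Lemma \ref{reg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $u$ be the solution given by Lemma \ref{EL}, and suppose that it is radial. Then $u$ is smooth for $r=|x|>0$, and $0<-u'\le Cr^{(1+\al)/(p-1)}$. Put $\mu=1+\al/p$. In the variable $s=r^\mu$ the equation reads
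\[
-\mu^p\big(s^{M-1}|u_s|^{p-2}u_s\big)_s=s^{M-1}u^{q-1}.
\]
Dividing by $s^{M-1}$ and differentiating, we find that $\eta=-r^{-\al/p}u'>0$ satisfies
\[
-(p-1)\big(r^{N-1}|u'|^{p-2}\eta'\big)'+\mu^2(M-1)r^{N-3}|u'|^{p-2}\eta=(q-1)r^{N-1+\al}u^{q-2}\eta .
\]
The function $Y=\cos^2\theta-l/N$ is a spherical harmonic of degree two, and it decreases in $\theta$. Hence $u+t\zeta_R\eta Y\in\cK$ for small $t\ge0$. Along this path, the first derivative of $\|\nabla\cdot\|_p^p/\Psi^{p/q}$ at $t=0$ vanishes. The second derivative is a positive multiple of
\[
\int_0^\infty r^{N-3}|u'|^{p-2}\eta^2\Big[(p-1)r^2(\zeta_R')^2+\big(2N-\mu^2(M-1)\big)\zeta_R^2\Big]dr .
\]
The weight $r^{N-3}|u'|^{p-2}\eta^2=r^{N-3-2\al/p}|u'|^p$ is integrable. By \eqref{ak}, $\mu^2(M-1)>2N$ exactly when $\al>\al(2)$. So the integral is negative for large $R$, which contradicts minimality.

Thus $u$ is nonconstant on some sphere $\partial B_r$. On every such sphere, $\int uY>0$ by monotonicity. Therefore the top eigenspace of the matrix $\int_{\partial B_r}u\,x\otimes x$ has dimension $l$. It follows that different values of $d$ give inequivalent solutions. Finally, $M>2$ if and only if $(2-p)\al<p(N-2)$.
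\end{proof}

\section{The approximate problem}

\subsection{The fixed point map}
The parameters are $p$, $\al\ge0$, an integer $k\ge2$, $\la\in[1,\infty]$ and $\gamma\in(0,\frac13)$. We allow $\al=0$ only if $\la=\infty$. From now on we work in the variable $y$, and balls $B_r$ are centered at $y=0$. For $\la<\infty$, put
\[
x=y+k\la e_1,\qquad \Omega=\{y:\ |\arg(x_1+ix_2)|<\pi/k\},\qquad H=\Big(\frac{|x|}{k\la}\Big)^\al .
\]
The rotations of the $(x_1,x_2)$-plane by multiples of $2\pi/k$ move $y=0$ to $k$ points, which we call the \emph{centers}. Let $\delta(y)$ be the distance to the nearest center, so that $\delta=|y|$ in $\Omega$. On $\partial\Omega$, the outer normal $\nn$ satisfies $y\cdot\nn=k\la\sin\frac\pi k\in[2\la,\pi\la]$. For a function $g$, let $g^\sharp$ be the extension of $g|_\Omega$ that is invariant under these rotations. For $\la=\infty$ we put $\Omega=\R^N$, $H=1$, $\delta=|y|$ and $g^\sharp=g$.

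Let $X$ be the space of continuous functions on $\R^N$ that vanish at infinity, are even in $y_2$ and are radial in $(y_3,\dots,y_N)$. We give it the sup norm. Define
\[
g_p=(1+|y|^{p'})^{a-N}\quad(1<p\le N),\qquad \psi=2^{N+2}(1+|y|)^{-N-\gamma}(1+|y|/\la)^{a}.
\]
Then $g_p\le\min\{1,|y|^{-N-p'}\}$ and $\psi\ge2g_p$. Let
\[
\cB=\{g\in X:\ \|g-g_p\|_\infty\le\rho\},
\]
where $\rho\le2^{-N-2}$ will be fixed later. For $g\in\cB$, put $[g]=\min\{g_+,\psi\}$, and let $v=v_g\in D^{1,p}(\R^N)$ solve
\[
-\Delta_pv=[g]^\sharp .
\]
This is possible because $\psi\in L^{N/(N-a)}=L^{(p^*)'}$. By uniqueness, $v$ has the symmetries of $[g]^\sharp$. In particular, $\partial_\nn v=0$ on $\partial\Omega$.

Fix a nonzero, radially nonincreasing $\chi\in C_c^\infty(B_1)$, and set
\[
\sigma(g)=g(e_2)-g_p(e_2),\qquad \nu(g)=g(e_1)-g(-e_1),\qquad K=e^{\sigma(g)\chi+\nu(g)y_1\chi}.
\]
The approximate problem is $g=\cT g$ in $\cB$, where
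\[
\cT g=\min\big\{\psi,\ KH\,(v/v(0))^{q-1}\big\}.
\]
The numbers $\sigma$ and $\nu$ fix the scale and the position of the peak. Indeed, $g_p$ is strictly decreasing in $|y|$, so for $s>0$ and $t\in\R$,
\begin{equation}\label{pin}
g=\frac{g_p(s(\,\cdot-te_1))}{g_p(ste_1)}\ \text{ and }\ \sigma(g)=\nu(g)=0\quad\Longrightarrow\quad g=g_p .
\end{equation}

We consider three regimes. In each of them, constants depend only on the data declared fixed, and never on $g$ or $\rho$.
\begin{itemize}
\item[(A)] $p$ and $\gamma$ are fixed, and $\al\le1$. Either $k$ is fixed and $\gamma<a$, or $N>2p$, $k$ is arbitrary and $\gamma<a-1$.
\item[(B)] $k$ is fixed and $\kappa=k^{1/(N-1)}$. A compact interval $I\subset[0,\infty)$ is fixed, on which
\begin{equation}\label{window}
1+\al/N<\kappa<N'(1+\al/N).
\end{equation}
We fix $\gamma$ and $\tau_0<1$ such that $N'(N+\al)/\kappa>N+3\gamma$ and $\al<N(\kappa-1)\tau_0$ on $I$. The parameters satisfy $\al\le\max I$ and $\tau:=\la^{-b}\le\tau_0$, and $p$ tends to $N$. Note that $\la\to\infty$ as $p\to N$.
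\item[(O)] $\al=0$, $\la=\infty$, and $p$ ranges over $[p_-,N)$, where $p_-\in(1,2]$ and $\gamma$ are fixed.
\end{itemize}
Regime (O) is auxiliary. It is used with the same $\gamma$ as (A) or (B), and with $p_-$ equal to $\min\{p,2\}$ or $2$ respectively.

\subsection{Pohozaev identities}
Suppose that $g$ is a fixed point at which the truncation is inactive, that is,
\begin{equation}\label{untr}
-\Delta_pv=g=KH\,(v/v(0))^{q-1}\quad\text{in }\Omega .
\end{equation}
Put $F=gv/q$ and
\[
D_0=\int(y\cdot\nabla\log K)F,\qquad D_1=\int(\partial_1\log K)F .
\]
Let $h=y-y_0$, where $y_0\in\R^N$. For $C^1$ weak solutions, the identity
\[
\operatorname{div}\Big(|\nabla v|^{p-2}\nabla v\,(h\cdot\nabla v)-\tfrac1p|\nabla v|^ph\Big)=-g\,h\cdot\nabla v-a|\nabla v|^p
\]
holds in distributions \cite{DMS}. Add to it the divergences of $av|\nabla v|^{p-2}\nabla v$ and $Fh$, and use $aq=N+\al$. For every bounded Lipschitz domain $G\subset\Omega$ we obtain
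\begin{equation}\label{poh}
\int_G\big(h\cdot\nabla\log(KH)-\al\big)F=\int_{\partial G}\Big\{\big(F-\tfrac1p|\nabla v|^p\big)h\cdot\nn+|\nabla v|^{p-2}\partial_\nn v\,(h\cdot\nabla v+av)\Big\}.
\end{equation}
Take $G=\Omega\cap B_R$. Since $F+|\nabla v|^p+|y|^{-p}v^p$ is integrable, the terms on $\partial B_R$ tend to zero along a sequence $R\to\infty$. For $\la<\infty$, the choices $h=x$ and $h=y$ give
\begin{align}
&D_1+\frac{D_0}{k\la}=0,\label{T}\\
&D_0=\al\int_\Omega\frac{k\la x_1}{|x|^2}F-k\la\sin\frac\pi k\int_{\partial\Omega}\Big(\frac1p|\nabla v|^p-F\Big).\label{D}
\end{align}
For $\la=\infty$, the choices $h=y$ and $h=y+e_1$ give
\begin{equation}\label{Dinf}
D_1=0,\qquad D_0=\al\int F .
\end{equation}

\section{Estimates of approximate solutions}

\subsection{Estimates of the potential}

\begin{prop}\label{pA}
In regime {\rm(A)}, for all $g\in\cB$ and $y\in\overline\Omega$,
\begin{equation}\label{vA}
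c(1+|y|)^{-b}\le v(y)\le C(1+|y|)^{-b}(1+|y|/\la)^{\frac{a-\gamma}{p-1}} .
\end{equation}
The same holds in regime {\rm(O)}, uniformly for $p$ in compact subsets of $(1,N)$.
\end{prop}

\begin{proof}
We have $[g]\ge2^{-N-1}$ in $B_1$, so the lower bound follows by comparison with a radial potential. If $\la=\infty$, the upper bound follows by comparison with the radial potential of $\psi\in L^1$.

Let $\la<\infty$ and $\beta_0=N-a+\gamma$. Then
\[
[g]^\sharp\le C(1+\delta)^{-N-\gamma}\mathbf 1_{\{\delta\le\la\}}+C\la^{-a}\delta^{-\beta_0}.
\]
For every ball $B$ of radius $r$ we have $\int_B\delta^{-\beta_0}\le Cr^{a-\gamma}$. If $k$ is fixed, this holds because $\beta_0<N$. If $\gamma<a-1$, it holds uniformly in $k$, because $\beta_0<N-1$ and $\delta$ is at least the distance to the circle through the centers. Moreover, at most $\min\{k,C(1+r/\la)\}$ centers lie within distance $\la$ of $B$. In both cases we get
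\begin{equation}\label{mass}
\int_B[g]^\sharp\le C(1+r/\la)^{a-\gamma}.
\end{equation}
Since $\inf v=0$, the Kilpel\"ainen--Mal\'y estimate \cite{KM} states that
\[
v(y)\le C\int_0^\infty\Big(r^{p-N}\int_{B(y,r)}[g]^\sharp\Big)^{\frac1{p-1}}\frac{dr}r .
\]
For $r\le(1+|y|)/2$, bound the inner integral by $Cr^N\psi(y)$. For larger $r$, use \eqref{mass} and $b>\frac{a-\gamma}{p-1}$. Each part is at most the right-hand side of \eqref{vA}.
\end{proof}

\begin{rem}\label{cont}
For any fixed $p,k,\gamma$, estimate \eqref{vA} holds with $\gamma$ replaced by $\min\{\gamma,a/2\}$, since this only increases $\psi$. So the functions $v$ are locally bounded in $C^{1,\vartheta}$, and they decay uniformly as $\delta\to\infty$. By comparison, a potential vanishing at infinity is determined by its density. Hence $v$ depends continuously on $(g,\la)$ in $C^1_{loc}$, also at $\la=\infty$. As $0\le\cT g\le\psi$, the map $(g,\al,\la)\mapsto\cT g\in X$ is continuous, and it is compact when $(\al,\la)$ ranges over a compact set of allowed parameters. In regime (O), the same is true with $p$ as the parameter.
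\end{rem}

When $p\to N$ we have $q\to\infty$, and \eqref{vA} is too crude. Put
\[
m=\int_\Omega[g],\qquad c_g=(m/\omega)^{\frac1{p-1}},\qquad \Phi(r)=r^{-b}+(\kappa-1)\max\{r,\la\}^{-b}.
\]
For $p$ near $N$ we have $a\le\gamma/2$, so $\psi\le C(1+|y|)^{-N-\gamma/2}$ and $c_g\sim1$.

\begin{prop}\label{pB}
Fix $k$, $\gamma$ and $\tau_0<1$. Let $\la^{-b}\le\tau_0$ and $g\in\cB$. For $p$ close to $N$,
\begin{equation}\label{grad}
|\nabla v|\le C(1+\delta)^{-b-1}.
\end{equation}
For each $\varepsilon>0$ there is $L$ such that, if $N-p\le1/L$, then
\begin{equation}\label{asym}
\begin{aligned}
\big||y|^{b+1}\nabla v+c_g\,y/|y|\big|&\le\varepsilon&&\text{for }L\le|y|\le\la/L,\\
\big||y|^{b+1}\nabla v+\kappa c_g\,y/|y|\big|&\le\varepsilon&&\text{for }|y|\ge L\la .
\end{aligned}
\end{equation}
Finally, as $p\to N$, uniformly in $g$, $\la$ and $y\in\Omega$,
\begin{equation}\label{vB}
b\,v(y)=(c_g+o(1))\,\Phi(1+|y|),\qquad v(y)=(1+O(b))\,v(|y|e_N).
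\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $y_0\in\R^N$ and $r=1+\delta(y_0)$. In $B(y_0,r/2)$ the density is at most $Cr^{-N}$. Let $t$ and $T$ be the minimum and maximum of $v$ on $\overline B(y_0,r/4)$. On each sphere $\partial B(y_0,s)$ with $r/4<s<r/2$, the function $v$ takes a value $\le t$, by the minimum principle. It also takes a value $\ge T-C_1r^{-b}$, by comparison with a radial solution of $-\Delta_pw=Cr^{-N}$.

Suppose that $\ell=T-t-C_1r^{-b}>0$, and let $w=\min\{(v-t)_+,\ell\}$. Then $w$ has oscillation $\ell$ on each of these spheres. For $p\ge N-\frac12$, Morrey's inequality on the spheres, integrated in $s$, gives
\[
\ell^pr^{N-p}\le C\int|\nabla w|^p=C\int w\,[g]^\sharp\le C\ell .
\]
In all cases, therefore, $T-t\le Cr^{-b}$. The interior estimate yields \eqref{grad}.

\emph{Step 2.} Suppose that \eqref{asym} fails along a sequence with $L\to\infty$, at points of modulus $r$. We may assume that $m$ converges to some $m_*$. By \eqref{grad}, the functions $r^b(v(r\,\cdot)-v(re_1))$ subconverge in $C^1_{loc}(\R^N\setminus\{0\})$. The limit $z$ is $N$-harmonic and satisfies $|\nabla z|\le C/|y|$. By (KV), $z$ is a multiple of $\log|y|$. Its flux through the unit sphere is $-m_*$ if $r/\la\to0$, and $-km_*$ if $r/\la\to\infty$. This determines the multiple and gives a contradiction.

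\emph{Step 3.} The ray $\R_+e_N$ lies in $\Omega$. Integrate \eqref{asym} along it from infinity to $re_N$. By \eqref{grad}, the omitted intervals $[0,L]$ and $[\la/L,L\la]$ contribute $O((1+r)^{-b}\log L)$. This is negligible compared with $\Phi(1+r)/b$, so the first formula of \eqref{vB} holds on the ray.

For general $y\in\Omega$ we may assume $y_N\ge0$. The segment from $y$ to $|y|e_N$ lies in $\Omega\setminus B_{|y|/2}$, so \eqref{grad} gives $|v(y)-v(|y|e_N)|\le C(1+|y|)^{-b}$. Both formulas follow.
\end{proof}

\subsection{Removing the truncation and the multipliers}

\begin{prop}\label{inact}
There are $\la_0$ and $p_0<N$ such that the following holds for all sufficiently small $\rho$. Consider regime {\rm(O)}, or regime {\rm(A)} with $\la\ge\la_0$, or regime {\rm(B)} with $\al\in I$ and $p\ge p_0$. Then every fixed point $g\in\cB$ satisfies \eqref{untr}. If in addition $D_0=0$, then $\sigma(g)=\nu(g)=0$.
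\end{prop}

\begin{proof}
Let $E=H(v/v(0))^{q-1}$, and note that $H\le(1+|y|/\la)^\al$. We first find $R\ge1$, independent of $\rho$, such that $E<\psi$ in $\Omega\setminus B_R$.

In regime (A), put $w=1+|y|/\la$ and $s=(1+|y|)/w\ge\frac12\min\{|y|,\la\}$. Then
\begin{equation}\label{sw}
\psi=2^{N+2}s^{-N-\gamma}w^{a-N-\gamma},\qquad v\le Cs^{-b}w^{-a-\frac{\gamma}{p-1}} .
\end{equation}
We have $b(q-1)\ge N+p'$, $a(q-1)=N+\al-a$ and $q>p$. Hence $E\le Cs^{\gamma-p'}\psi$, which is less than $\psi$ if $|y|$ and $\la$ are large. The same argument applies in (O) when $p$ stays away from $N$.

In regime (B), let $V(r)=v(re_N)$ and $J=-(q-1)rV'/V$. Recall that $qb=p'(N+\al)$, and observe that $r^{-b}/\Phi(r)\ge1/\kappa$. Use Proposition \ref{pB} with a small $\varepsilon$. For $p$ near $N$ and $\al\in I$, the choice of $\gamma$ gives
\[
J\ge N+2\gamma\ \text{ on }[L,\la/L],\qquad J\ge N+\al+2\gamma\ \text{ on }[L\la,\infty),
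\]
while $|J|\le Cr/(1+r)$ everywhere. We integrate these bounds and use the second formula of \eqref{vB}, together with $(1+O(b))^q=O(1)$. This gives $E\le C(1+|y|)^{-N-2\gamma}$ in $\Omega$, which suffices. The same argument applies in (O) for $p$ near $N$, where $r^{-b}/\Phi(r)=1$.

Since $K=1$ outside $B_1$, the truncation is inactive in $\Omega\setminus B_R$. In $B_R$ we have $g\le g_p+\rho<\psi$ if $\rho$ is small. This proves \eqref{untr}.

If $D_0=0$, then $D_1=0$ by \eqref{T} or \eqref{Dinf}. Now $(D_0,D_1)^T=\mathbb A[F](\sigma,\nu)^T$, where
\[
\mathbb A[F]=\begin{pmatrix}\int(y\cdot\nabla\chi)F&\int(y\cdot\nabla(y_1\chi))F\\ \int(\partial_1\chi)F&\int\partial_1(y_1\chi)F\end{pmatrix}.
\]
If $F$ is positive, radial and strictly decreasing, this matrix is diagonal and invertible. In $B_1$, the function $qF/v(0)=g\,(g/KH)^{1/(q-1)}$ differs from $g_p^{q/(q-1)}$ by $O(\rho+1/\la)$. The functions $g_p^{s}$ with $p_-\le p\le N$ and $s\ge1$ bounded form a compact family. So $\mathbb A[F]$ is invertible when $\rho$ and $1/\la$ are small, and $\sigma=\nu=0$.
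\end{proof}

\begin{prop}\label{sign}
The fixed points $g\in\cB$ have the following properties.
\begin{itemize}
\item[(i)] In regime {\rm(A)}, let $\la_1$ be large, and then let $\al>0$ be small depending on $\la_1$. Then $D_0<0$ if $\la=\la_1$, and $D_0>0$ if $\la=\infty$.
\item[(ii)] In regime {\rm(B)}, fix a small $\eta>0$. For $p$ close enough to $N$, all $\al\in I\setminus\{0\}$, and $N(\kappa-1)\tau=(1\pm\eta)\al$, we have $\mp D_0>0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For $\la=\infty$, use \eqref{Dinf}. For $\la<\infty$, we estimate the terms in \eqref{D}. By \eqref{sw}, $F\le C\psi v\le C(1+|y|)^{-N-\gamma}s^{-b}$. In particular $F\le C(k\la)^{-N}$ where $|x|\le k\la/2$. It follows that
\[
\int_\Omega\frac{k\la}{|x|}F\le C,\qquad \la\int_{\partial\Omega}F\le C\la^{-b-\gamma}.
\]
The set $\partial\Omega\cap\{y_N=0\}\cap B_{4\la}$ has $(N-2)$-dimensional measure at least $c\la^{N-2}$. For $y$ in this set, \eqref{vA} gives $v(y)\ge c\la^{-b}$ and $v(y+L\la e_N)\le CL^{-a}\la^{-b}$. Fix $L$ large. The segments joining these two points lie in $\partial\Omega$, and $v$ drops by at least $c\la^{-b}$ along each. H\"older's inequality gives
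\[
\int_{\partial\Omega}|\nabla v|^p\ge c\la^{N-1-p(b+1)}=c\la^{-1-b}.
\]
Therefore $D_0\le C\al-c\la^{-b}+C\la^{-b-\gamma}$, which proves (i).

(ii) Apply \eqref{poh} with $h=y$ and $G=B_r$, where $r=b\la$. As $p\to N$, uniformly in $\al$, we have $r\to\infty$, $r/\la\to0$ and $r^{-b}=(1+o(1))\tau$. In $B_r$ we have $y\cdot\nabla\log H=o(\al)$, and \eqref{vB} gives
\[
\int_{B_r}F=\frac1{p'(N+\al)}\int_{B_r}g\,bv=\frac{mc_g\,(1+(\kappa-1)\tau)}{N'(N+\al)}+o(1).
\]
On $\partial B_r$ we have $r^NF\le Cr^{-\gamma}=o(\tau)$. We also use \eqref{asym}, \eqref{vB}, $a=b/p'$ and $m=\omega c_g^{p-1}$. The right-hand side of \eqref{poh} then equals
\[
mc_g\Big(-\frac{r^{-b}}p+r^{-b}-\frac{\Phi(r)}{p'}\Big)+o(\tau)=-\frac{mc_g}{N'}(\kappa-1)\tau+o(\tau).
\]
Since $\tau\sim\al$, we conclude that
\[
D_0=\frac{mc_g}{N'(N+\al)}\big(\al-N(\kappa-1)\tau\big)+o(\al).\qedhere
\]
\end{proof}

\section{The continuation argument: proofs of Theorems \ref{th1} and \ref{th2}}

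We use standard properties of the Leray--Schauder degree; see \cite{GD}.

\begin{lem}\label{model}
In regime {\rm(O)}, $g_p$ is the only fixed point in $\cB$, and $\deg(\mathrm{id}-\cT,\operatorname{int}\cB,0)=\pm1$.
\end{lem}

\begin{proof}
The potential of $g_p$ is a multiple of $(1+|y|^{p'})^{-a}$, so $g_p$ is a fixed point. Let $g\in\cB$ be any fixed point. By \eqref{Dinf} and Proposition \ref{inact}, $\sigma=\nu=0$ and $-\Delta_pv=cv^{p^*-1}$. The classification recalled in the Introduction and the symmetries of $X$ show that $g$ has the form in \eqref{pin}. So $g=g_p$.

By homotopy in $p$, it remains to compute the index for $p=2$. Let $X_1$ be the subspace of $X$ on which $\|\phi\|_1=\sup(1+|y|)^{N+\gamma/2}|\phi|$ is finite. The map $\cT:\cB\to X_1$ is continuous and compact. By the commutativity property, the index can be computed in $X_1$.

Let $\|\phi\|_1\to0$. The function $[g_2+\phi]-g_2-\phi$ is bounded by $|\phi|$, and it is supported where $|\phi|\ge g_2$. This set lies outside a ball whose radius tends to infinity. So the Newtonian potential of that function is $o(\|\phi\|_1)(1+|y|)^{2-N}$. In particular $v_{g_2+\phi}/v_{g_2}\to1$ uniformly, and the truncation in $\cT$ is inactive. Write $v=v_{g_2}$. It follows that $\cT$ is differentiable at $g_2$ in $X_1$, with compact derivative
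\[
\mathcal L\phi=g_2\Big[\phi(e_2)\chi+\nu(\phi)y_1\chi+(2^*-1)\Big(\frac wv-\frac{w(0)}{v(0)}\Big)\Big],\qquad w=(-\Delta)^{-1}\phi .
\]

Suppose that $\mathcal L\phi=\phi$. Then, for some constant $c_1$,
\[
-\Delta w-(2^*-1)\frac{g_2}v\,w=g_2\big(\phi(e_2)\chi+\nu(\phi)y_1\chi+c_1\big).
\]
By \cite{BE}, the kernel in $D^{1,2}$ of the operator on the left is spanned by $Z_0=av+y\cdot\nabla v$ and the derivatives $\partial_iv$. Test the equation with $Z_0$ and with $\partial_1v$. The constant $c_1$ drops out, and the remaining system has matrix $-\mathbb A[g_2v/2^*]$. Hence $\phi(e_2)=\nu(\phi)=0$.

The operator maps $v$ to a nonzero multiple of $g_2$. By symmetry, $w$ is therefore a combination of $v$, $Z_0$ and $\partial_1v$. So $\phi$ is a combination of $g_2$, $y\cdot\nabla g_2$ and $\partial_1g_2$. The conditions $\phi(0)=\mathcal L\phi(0)=0$, $\phi(e_2)=0$ and $\nu(\phi)=0$ make the three coefficients vanish in turn. Thus $1$ is not an eigenvalue of $\mathcal L$, and the index is $\pm1$.
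\end{proof}

\begin{lem}\label{bdry}
Fix $\rho$ small enough. There is $\varepsilon>0$ such that $\cT$ has no fixed point on $\partial\cB$ in the following cases:
\begin{itemize}
\item[(i)] in regime {\rm(A)}, if $\al+1/\la\le\varepsilon$;
\item[(ii)] in regime {\rm(B)}, if $N-p\le\varepsilon$ and $|N(\kappa-1)\tau-\al|\le\varepsilon$.
\end{itemize}
\end{lem}

\begin{proof}
Otherwise there are fixed points $g_n\in\partial\cB$ corresponding to $\varepsilon_n\to0$. In both cases $\la_n\to\infty$.

(i) By \eqref{vA}, which is uniform over the allowed $k$, the potentials subconverge in $C^1_{loc}$. The limit vanishes at infinity. As $g_n\le\psi$, the functions $g_n$ subconverge in $X$. Their limit is a fixed point for regime (O) lying on $\partial\cB$. This contradicts Lemma \ref{model}.

(ii) By \eqref{grad}, we may assume that $c_{g_n}\to c_*>0$ and that $v_n-v_n(0)\to z$ in $C^1_{loc}$. We may also assume that $\sigma(g_n)$ and $\nu(g_n)$ converge. By \eqref{vB},
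\[
\lim\frac{q_n}{v_n(0)}=\lim\frac{p_n'(N+\al_n)}{c_{g_n}(1+(\kappa-1)\tau_n)}=\frac{NN'}{c_*}=:\beta .
\]
Hence $g_n$ converges uniformly to $g=\min\{\psi,Ke^{\beta z}\}$, where $\psi$ and $K$ correspond to $\la=\infty$ and $p=N$. Moreover,
\[
-\Delta_Nz=g,\qquad \int g=\omega c_*^{N-1},\qquad \|g-g_N\|_\infty=\rho .
\]
By \eqref{grad} and \eqref{asym}, $|\nabla z|\le C$, and $|y|\nabla z+c_*y/|y|\to0$ at infinity at a rate independent of $\rho$. Since $\beta c_*>N+1$, we get $e^{\beta z}\le C(1+|y|)^{-N-1}$ with $C$ independent of $\rho$. As in Proposition \ref{inact}, it follows that $g=Ke^{\beta z}$, provided $\rho$ was chosen small.

Put $F=g/\beta$. The computation leading to \eqref{poh}, now with $a=0$, gives
\[
\int_{B_r}(N+h\cdot\nabla\log K)F=\int_{\partial B_r}\Big\{\big(F-\tfrac1N|\nabla z|^N\big)h\cdot\nn+|\nabla z|^{N-2}\partial_\nn z\;h\cdot\nabla z\Big\}.
\]
For each $h=y-y_0$, the right-hand side tends to $\omega c_*^N/N'=N\int F$ as $r\to\infty$. Hence $\mathbb A[F](\sigma,\nu)^T=0$. As $g$ is close to $g_N$, we get $\sigma=\nu=0$.

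Thus $-\Delta_Nz=e^{\beta z}$ with $e^{\beta z}\in L^1$. By Esposito's classification \cite{E}, $e^{\beta z}$ is then a translate and dilate of a multiple of $g_N$. Since $z(0)=0$, \eqref{pin} gives $g=g_N$, a contradiction.
\end{proof}

\begin{lem}\label{final}
Fix $p$, $k$, $\al>0$ and $\la_1<\la_2\le\infty$. Suppose that Proposition \ref{inact} applies for all $\la\in[\la_1,\la_2]$, that there are no fixed points on $\partial\cB$ for these $\la$, and that the degree is nonzero. Suppose also that $D_0<0$ at all fixed points with $\la=\la_1$, and $D_0>0$ at all fixed points with $\la=\la_2$. Then \eqref{eq} has a non-radial solution with $k$ peaks.
\end{lem}

\begin{proof}
By the Leray--Schauder continuation theorem, there is a connected set of pairs $(\la,g)$ with $g=\cT g$ that meets both $\la=\la_1$ and $\la=\la_2$. The function $D_0$ is continuous on this set, so it vanishes at some point with $\la<\infty$. There $K=1$ by Proposition \ref{inact}. By \eqref{untr} and symmetry,
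\[
-\Delta_pv=g^\sharp=c|x|^\al v^{q-1}\quad\text{in }\R^N .
\]
By Remark \ref{cont}, $|x|^av$ is bounded. So a multiple of $v$ is a solution of \eqref{eq}, by Lemma \ref{reg}.

We have $\|g-g_p\|_\infty\le\frac1{32}$, and therefore, within $\Omega$,
\[
\{g\ge\tfrac12\max g^\sharp\}\subset\{g_p\ge0.45\}\subset\{g>\tfrac14\max g^\sharp\}\subset B_{3/2}.
\]
The second set is a ball, so the solution has exactly $k$ peaks. The set $\{g^\sharp>\frac14\max g^\sharp\}$ lies within distance $3/2$ of the centers. It is not invariant under all rotations about $x=0$, so the solution is not radial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We work in regime (A). Choose $\la_1$ large and then $\al>0$ small, so that Propositions \ref{inact} and \ref{sign}(i) and Lemma \ref{bdry}(i) apply for $\la\in[\la_1,\infty]$. Deform first $\la$ to $\infty$ and then $\al$ to $0$. By Lemmas \ref{bdry} and \ref{model}, the degree is $\pm1$. Lemma \ref{final} with $\la_2=\infty$ proves (i).

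If $N>2p$, then $a>1$ and we may take $\gamma<a-1$. All constants are then independent of $k$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For $p\ge2$, \eqref{ak} gives $\al(2)<\frac{p(N+1)}{N+p-2}\le N+1$. By Theorem \ref{th3}, it suffices to treat $0<\al\le N+1$.

Given $\al\in[0,N+1]$, let $t=(1+\al/N)^{N-1}$ and $k=\lfloor t\rfloor+1\ge2$. Since $N\ge3$, we have $t<k\le2t<(N')^{N-1}t$. This is \eqref{window}, which is an open condition on $\al$. So $[0,N+1]$ is covered by finitely many compact intervals $I$, on each of which \eqref{window} holds with a single $k$.

Fix one such interval and work in regime (B). Let $\varepsilon$ be given by Lemma \ref{bdry}. Choose $\eta\in(0,1)$ with
\[
\eta\max I\le\varepsilon,\qquad (1+\eta)\max I\le N(\kappa-1)\tau_0 .
\]
Let $p$ be so close to $N$ that Propositions \ref{inact} and \ref{sign}(ii) and Lemma \ref{bdry}(ii) apply. For $\al\in I\setminus\{0\}$, consider the values of $\la$ with
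\[
(1-\eta)\al\le N(\kappa-1)\la^{-b}\le(1+\eta)\al .
\]
Along the path $(s\al,s\tau)$, $0\le s\le1$, there is no fixed point on $\partial\cB$. So the degree is $\pm1$, by Lemma \ref{model}. Proposition \ref{sign}(ii) gives the signs required in Lemma \ref{final}, and we obtain a non-radial solution.

The threshold for $p$ depends only on $N$, $k$ and $I$. We take $p_N$ to be the largest of $2$ and these finitely many thresholds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.
\bibitem{BCNW} A. Boscaggin, F. Colasuonno, B. Noris, T. Weth, \emph{A supercritical elliptic equation in the annulus}, Ann. Inst. H. Poincar\'e C 40 (2023), 157--183.
\bibitem{CM} C. Cowan, A. Moameni, \emph{On supercritical elliptic problems: existence, multiplicity of positive and symmetry breaking solutions}, Math. Ann. 389 (2024), 1731--1794.
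\bibitem{DDGL} W. Dai, L. Duan, C. Gui, Y. Li, \emph{Non-radial solutions for the critical quasi-linear H\'enon equation involving $p$-Laplacian in $\R^N$}, arXiv:2508.13539.
\bibitem{DDGL2} W. Dai, L. Duan, C. Gui, Y. Li, \emph{Non-radial solutions for the quasi-linear H\'enon type $N$-Laplacian Liouville equation}, arXiv:2607.24012.
\bibitem{DMMS} L. Damascelli, S. Merch\'an, L. Montoro, B. Sciunzi, \emph{Radial symmetry and applications for a problem involving the $-\Delta_p(\cdot)$ operator and critical nonlinearity in $\R^N$}, Adv. Math. 265 (2014), 313--335.
\bibitem{DMS} M. Degiovanni, A. Musesti, M. Squassina, \emph{On the regularity of solutions in the Pucci--Serrin identity}, Calc. Var. PDE 18 (2003), 317--334.
\bibitem{dPEM} M. del Pino, M. Elgueta, R. Man\'asevich, \emph{A homotopic deformation along $p$ of a Leray--Schauder degree result and existence for $(|u'|^{p-2}u')'+f(t,u)=0$, $u(0)=u(T)=0$, $p>1$}, J. Differential Equations 80 (1989), 1--13.
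\bibitem{dPF} M. del Pino, P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. PDE 4 (1996), 121--137.
\bibitem{dPFM} M. del Pino, P. Felmer, M. Musso, \emph{Two-bubble solutions in the super-critical Bahri--Coron's problem}, Calc. Var. PDE 16 (2003), 113--145.
\bibitem{E} P. Esposito, \emph{A classification result for the quasi-linear Liouville equation}, Ann. Inst. H. Poincar\'e C 35 (2018), 781--801.
\bibitem{GG} F. Gladiali, M. Grossi, \emph{The H\'enon equation beyond the critical Sobolev exponent}, arXiv:2610.39976.
\bibitem{GGN} F. Gladiali, M. Grossi, S. L. N. Neves, \emph{Nonradial solutions for the H\'enon equation in $\R^N$}, Adv. Math. 249 (2013), 1--36.
\bibitem{GD} A. Granas, J. Dugundji, \emph{Fixed Point Theory}, Springer, 2003.
\bibitem{JX} Jiang and Xiong, preprint (2026), as described in \cite{Le}.
\bibitem{KV} S. Kichenassamy, L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. 275 (1986), 599--615; erratum, 277 (1987), 352.
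\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. 172 (1994), 137--161.
\bibitem{Le} P. Le, \emph{Nonradial entire solutions of the critical H\'enon equation for every $\al>2$}, arXiv:2611.02420.
\bibitem{LWX} Y. Y. Li, J. Wei, H. Xu, \emph{Multi-bump solutions of $-\Delta u=K(x)u^{\frac{n+2}{n-2}}$ on lattices in $\R^n$}, J. Reine Angew. Math. 743 (2018), 163--211.
\bibitem{Li} G. M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. PDE 16 (1991), 311--361.
\bibitem{PWY} S. Peng, C. Wang, S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. 274 (2018), 2606--2633.
\bibitem{Sc} B. Sciunzi, \emph{Classification of positive $\mathcal D^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in $\R^N$}, Adv. Math. 291 (2016), 12--23.
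\bibitem{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.
\bibitem{V} J. V\'etois, \emph{A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations}, J. Differential Equations 260 (2016), 149--161.
\bibitem{WZ} X.-J. Wang, X. Zhang, \emph{A new minimax principle and application to the $p$-Laplace equation}, arXiv:2509.24268.
\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$}, J. Funct. Anal. 258 (2010), 3048--3081.
\end{thebibliography}

\end{document}
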